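\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\par\noindent{\sc Proof.-}}{\hspace*{\fill}$\Box$\par\medskip}

\def\Z{\mathbf{Z}}
\def\P{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\m{\mathbf{m}}
\def\HH{\mathbf{H}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\gr}{gr}

\title{Ramification of valuations in the formal completion, and a valuative
criterion for excellence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{In}

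Rings are commutative and unitary. We write $m_A$ and $k_A$ for the maximal
ideal and the residue field of a local ring $A$, $\kappa(P)$ for the residue
field at a prime $P$, and $\Gamma_W$ for the value group of a valuation ring $W$.

Let $(R,m,k)$ be a noetherian local domain and $\nu$ a non-trivial valuation of
its field of fractions $K$, centered in $R$, with valuation ring $V$ and value
group $\Gamma$. By an \textit{extension of $\nu$ to the completion} $\hat R$ we
mean a prime ideal $H$ of $\hat R$ with $H\cap R=(0)$, together with a valuation
$\hat\nu$ of $\kappa(H)$ which is centered in $\hat R/H$ and restricts to $\nu$.
Its \textit{degree} is
$$
d(\hat\nu/\nu)=[\hat\Gamma:\Gamma]\,[k_{\hat\nu}:k_\nu],
$$
where $\hat\Gamma$ is the value group of $\hat\nu$ and $k_\nu$, $k_{\hat\nu}$ are
the residue fields. The degree $d(W'/W)$ of any extension of valuation rings is
defined in the same way.

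With local uniformization in view, Teissier conjectured (\cite{Te}, 5.19; see
also \cite{HOST}, \S1) that \textbf{if $R$ is excellent, some extension of $\nu$
to $\hat R$ has value group $\Gamma$.} This is known when $\nu$ has rank one, and
then excellence plays no role (\cite{CG}; \cite{HOST}, \S2). Nor does it play a
role in the analogous statement for the henselization \cite{FT}. In higher rank,
Herrera Govantes, Olalla Acosta, Spivakovsky and Teissier \cite{HOST} used
excellence to construct the implicit prime ideals of $\hat R$ and to describe the
extensions in terms of them; they pursue the conjecture in \cite{HOST2}. Cutkosky
\cite{C} showed that one cannot hope to preserve the value semigroup.

The purpose of this paper is to determine what excellence has to do with the
question. We show that \textbf{the least degree of an extension is governed by the
singularities of the formal fibers of $R$, and that for regular local rings the
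existence of extensions with the same value group characterizes excellence.} We
also characterize the valuations whose extension is unique.

Let $(0)=\m_0\subset\m_1\subset\dots\subset\m_r=m_V$ be the prime ideals of $V$ and
put $P_\ell=\m_\ell\cap R$. By Abhyankar's inequality \cite{Ab}, the rank $r$ and
the transcendence degrees of the extensions $\kappa(P_\ell)\subset\kappa(\m_\ell)$
are finite. Let $s$ be the number of indices $\ell\ge1$ with $P_\ell\ne m$; thus
$s\le r-1$.

\begin{definition}\label{fininsep} We say that $\nu$ is \textbf{of finite
inseparability} if, for $1\le\ell\le s$, the field $\kappa(\m_\ell)$ is separable
algebraic over a finitely generated extension $k_\ell$ of $\kappa(P_\ell)$.
\end{definition}

Every valuation has this property when $k$ is of characteristic zero. In any
characteristic it holds when the fields $\kappa(\m_1),\dots,\kappa(\m_s)$ are
finitely generated over the corresponding $\kappa(P_\ell)$. It puts no condition on
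$\Gamma$ or on $k_\nu$.

For a noetherian local ring $F$, let $\lambda(F)$ be the least colength of an ideal
generated by a system of parameters. We have $\lambda(F)=1$ exactly when $F$ is
regular. If $F$ is Cohen--Macaulay with infinite residue field, $\lambda(F)$ is the
multiplicity of $F$. For an arbitrary noetherian ring, $\lambda$ will denote the
supremum of this invariant over the local rings.

\begin{theorem}\label{existence} Let $R$ be any noetherian local domain and let
$\nu$ be of finite inseparability. Then $\nu$ has an extension $\hat\nu$ to $\hat R$
of finite degree, and $\hat\nu$ can be chosen so that
\begin{equation}
d(\hat\nu/\nu)\le\prod_{\ell=1}^s\lambda\left(\hat R\otimes_Rk_\ell\right).
\label{eq:bound}
\end{equation}
If $k$ has characteristic zero, one may replace $k_\ell$ by $\kappa(P_\ell)$ in this
bound.
\end{theorem}

For excellent $R$ the right hand side of (\ref{eq:bound}) equals $1$. In general the
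bound cannot be lowered: over a height one prime of a regular local ring, the
multiplicity of the formal fiber at any of its points is the least degree of an
extension of a suitable valuation (Proposition \ref{lowerbound}). This leads to our
main result, which contains a converse to Teissier's conjecture. Put
$$
R_n=R[X_1,\dots,X_n]_{(m,X_1,\dots,X_n)},\qquad n\ge0.
$$

\begin{theorem}\label{criterion} Let $R$ be a regular local ring of arbitrary
characteristic. The following conditions are equivalent:

(1) $R$ is excellent.

(2) For every $n$, every valuation of finite inseparability centered in $R_n$ has an
extension of degree one to $\hat R_n$.

(3) For every $n$, every valuation of finite inseparability centered in $R_n$, with
value group $\Z^2_{lex}$, has an extension to $\hat R_n$ with the same value group.

If $k$ has characteristic zero it is enough to take $n=0$. In that case $R$ is
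excellent if and only if every valuation centered in $R$ extends to $\hat R$ with the
same value group.
\end{theorem}

There is a corresponding criterion for all quotients of regular local rings (Theorem
\ref{criterion2}). It may be compared with Grothendieck's theorem that resolution of
singularities forces quasi-excellence (\cite{EGA}, (7.9.5)).

Our third theorem concerns uniqueness. Let $R$ be excellent and let $\T=\{R'\}$ be the
tree of its local blowings up along $\nu$. Let $H'_0\subset H'_1\subset\dots$ be the
implicit prime ideals of $\hat R'$; their definition is recalled in \S\ref{uniqueness}.

\begin{theorem}\label{unique} For excellent $R$, the following conditions are
equivalent:

(1) $\nu$ has exactly one extension to a valuation of the field of fractions of
$\varinjlim\hat R'/H'_0$ which is centered in that ring.

(2) $\varinjlim\hat R'$ is a valuation ring.

(3) For all $R'\in\T$ we have $\he H'_1\le1$, and $H'_{2\ell}=H'_{2\ell+1}$ for
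$1\le\ell\le r-1$.

If they fail, there are infinitely many extensions as in (1).
\end{theorem}

The question of uniqueness goes back to Heinzer and Sally \cite{HeSa}, who gave a
sufficient condition. In \cite{HOST}, \S9, the implication (1)$\Rightarrow$(3) is
derived from a strengthening of Teissier's conjecture, and (3) is shown to give
uniqueness among the extensions called minimal there.

Let us state the limits of these results. We prove no case of local uniformization in
positive characteristic. Theorem \ref{existence} says nothing about valuations which
are not of finite inseparability. It also deals with one ring at a time, whereas
Conjecture 1.1 of \cite{HOST} asks for scalewise birational extensions along a whole
tree.

The paper is organized as follows. In \S\ref{rankone} we lift a rank one valuation
along a flat local homomorphism. We cut the target by a system of parameters of the
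closed fiber, and bound the degree of the resulting extension by comparing the
colengths of valuation ideals. No coefficient field is used, so the argument also
applies in mixed characteristic. In \S\ref{anyrank} we compose these liftings and prove
Theorem \ref{existence}. In \S\ref{main} we attach a rank two valuation to a point of a
formal fiber, prove Theorem \ref{criterion} and give an example. Theorem \ref{unique}
is proved in \S\ref{uniqueness}. The Appendix lists the standard facts we use.

We would like to acknowledge three sources. The polynomial growth of rank one value
semigroups, on which Lemma \ref{counting} rests, is a theme of \cite{CT}. The ring of
Example \ref{nagata} is Nagata's, with an arbitrary exponent in place of $2$. Lemma
\ref{factorization} is a form of the argument by which the implicit ideals are shown to
be prime in \cite{HOST}.

\section{Lifting a valuation of rank one along a flat homomorphism.}
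\label{rankone}

For a valuation ring $W$, let $\gr W$ be the graded algebra associated to the valuation
on $\Frac W$. It is graded by $\Gamma_W$, its part of degree zero is $k_W$, and its
non-zero homogeneous elements are invertible. Rank one valuations will take their values
in $\mathbf R\cup\{\infty\}$.

\begin{lemma}\label{counting} Let $A\to C$ be a local homomorphism of noetherian local
rings such that $C/m_AC$ has finite length $\lambda$ over $C$. Let $W\subset W'$ be an
extension of rank one valuation rings, and let $A\to W$ and $C\to W'$ be compatible local
homomorphisms. Assume that $k_A=k_W$, and let $G$ be the subring of $\gr W'$ generated by
$\gr W$ and $k_C$.

If $x_1,\dots,x_n\in C$ have non-zero images in $W'$ whose initial forms are linearly
independent over $G$, then $n\le\lambda$.
\end{lemma}

\begin{proof} Let $v$ be the valuation of $W'$. For real $\gamma\ge0$, let
$\P_\gamma\subset A$ and $\QQ_\gamma\subset C$ be the ideals defined by $v\ge\gamma$, and
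$\P^+_\gamma$, $\QQ^+_\gamma$ those defined by $v>\gamma$. Put
$N(\gamma)=\length_A(A/\P_\gamma)$.

Since $m_A$ is finitely generated, $v$ is bounded below on $m_A$ by some $\epsilon>0$.
Hence $m_A^j\subset\P_\gamma$ for $j\epsilon\ge\gamma$, and $N(\gamma)$ is bounded by a
polynomial in $\gamma$. Since $k_A=k_W$, each non-zero quotient $\P_\beta/\P^+_\beta$ has
dimension one over $k_A$. Thus $N(\gamma)$ is the number of elements of $v(A)$ smaller
than $\gamma$. For each finite $\beta\in v(A)$ choose $a_\beta\in A$ of value $\beta$.

Fix a real number $c$ greater than all the $v(x_i)$. The $nN(\gamma)$ elements
$a_\beta x_i$ with $\beta<\gamma$ have values smaller than $\gamma+c$, and their initial
forms are linearly independent over $k_C$. Therefore
$$
nN(\gamma)\le\sum_{\delta<\gamma+c}\dim_{k_C}\QQ_\delta/\QQ^+_\delta
=\length_C(C/\QQ_{\gamma+c}).
$$
On the other hand $\P_{\gamma+c}C\subset\QQ_{\gamma+c}$. A composition series of
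$A/\P_{\gamma+c}$ induces a filtration of $C/\P_{\gamma+c}C$ whose successive quotients
are images of $C/m_AC$. We obtain
$$
nN(\gamma)\le\lambda N(\gamma+c)\qquad\text{for all }\gamma>0.
$$
Hence $N(1+jc)\ge(n/\lambda)^j$ for all $j\ge0$. The polynomial bound on $N$ forces
$n\le\lambda$.
\end{proof}

\begin{proposition}\label{rational} Let $A\to B$ be a flat local homomorphism of
noetherian local rings. Let $W$ be a rank one valuation ring and $A\to W$ a local
homomorphism with $k_A=k_W$. Then there are a rank one extension $W'$ of $W$ and a local
$A$-homomorphism $B\to W'$ such that
$$
[\Gamma_{W'}:\Gamma_W]\,[k_{W'}:k_B]\le\lambda(B/m_AB).
$$
\end{proposition}

\begin{proof} Put $F=B/m_AB$, $d=\dim F$ and $\lambda=\lambda(F)$. Choose
$y=(y_1,\dots,y_d)$ in $m_B$ such that $F/(y)$ has length $\lambda$.

The ring $W$ is the filtered union of the local domains $A'$ obtained by localizing its
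finitely generated $A$-subalgebras at the trace of $m_W$. All of them have residue field
$k_A$. Let $B'$ be the localization of $B\otimes_AA'$ at the maximal ideal generated by
$m_B$ and $m_{A'}$, and put $C'=B'/(y)$. The ring $B'$ is noetherian and flat over $A'$,
with closed fiber $F$. So $C'$ has residue field $k_B$, and $C'/m_{A'}C'$ has length
$\lambda$.

We claim that $A'\to C'$ is injective. By flatness $\dim B'=\dim A'+d$, hence
$\dim C'\ge\dim A'$. If a non-zero element $z\in A'$ had image zero in $C'$, we would have
$$
\dim C'\le\dim A'/(z)+\dim C'/m_{A'}C'<\dim A'
$$
(\cite{Mat}, Theorem 15.1), a contradiction.

It follows that $W$ injects into the local ring $C=\varinjlim C'$. Choose a prime
$\mathfrak q$ of $C$ with $\mathfrak q\cap W=(0)$ and a valuation ring $U$ dominating
$C/\mathfrak q$. Then $U$ is an extension of $W$. Take $\pi\in m_W\setminus\{0\}$ and
consider the adjacent primes
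$$
\mathfrak a=\bigcap_j\pi^jU,\qquad\mathfrak b=\sqrt{\pi U}
$$
of $U$. Since $W$ has rank one, they lie over $(0)$ and $m_W$. Thus
$U_1=(U/\mathfrak a)_{\mathfrak b}$ is a rank one extension of $W$. The homomorphism
$C\to U_1$ is local, because $m_C^\lambda\subset m_WC$. Let $L$ be the field of fractions
of its image, and put $W'=U_1\cap L$.

Take $\xi_1,\dots,\xi_e\in L^*$ whose values are distinct modulo $\Gamma_W$, and units
$\eta_1,\dots,\eta_f$ of $W'$ whose residues are linearly independent over $k_B$. The ring
$G$ generated by $\gr W$ and $k_B$ is graded by $\Gamma_W$, and its part of degree zero is
$k_B$, since $k_W=k_A$. Hence the initial forms of the $\xi_i\eta_j$ are linearly
independent over $G$. Multiplying these $ef$ elements by a common denominator preserves
the independence and puts them in the image of one ring $C'$. Lemma \ref{counting},
applied to $A'\to C'$, gives $ef\le\lambda$.
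\end{proof}

To relax the hypothesis $k_A=k_W$ we need the following observation.

\begin{remark}\label{lambda} If $F\to F'$ is a flat local homomorphism of noetherian local
rings with regular closed fiber, then $\lambda(F')\le\lambda(F)$. Indeed, let $y$ be a
system of parameters of $F$ and let $t$ lift a regular system of parameters of the fiber.
Then $(y,t)$ is a system of parameters of $F'$. A composition series of $F/(y)$ induces a
filtration of $F'/(y,t)$ whose successive quotients have length at most one.
\end{remark}

\begin{proposition}\label{lifting} Let $A\to B$ be a flat local homomorphism of noetherian
local rings, $W$ a rank one valuation ring and $A\to W$ a local homomorphism. Suppose given
embeddings of $k_B$ and $k_W$ in a field $\Omega$ which agree on $k_A$. Assume that $k_W$ is
separable algebraic over a finitely generated extension $k_1$ of $k_A$. Let $F$ be the
localization of $B\otimes_Ak_1$ at the kernel of its map to $\Omega$.

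Then there are a rank one extension $W'$ of $W$, a local $A$-homomorphism $B\to W'$, and an
embedding of $k_{W'}$ in a finite extension $\Omega'$ of $\Omega$, compatible with the given
embeddings, such that
$$
[\Gamma_{W'}:\Gamma_W]\,[\Omega':\Omega]\le\lambda(F).
$$
\end{proposition}

\begin{proof} By (A3) we may assume that $W$ is henselian. Lift generators of $k_1$ over
$k_A$ to $W$. This defines a map to $W$ from a polynomial ring over $A$. Let $A_1$ be the
localization of that ring at the inverse image of $m_W$; its residue field is $k_1$. By (A2)
there is a local ind-\'etale $A_1$-algebra $A_2$ with residue field $k_W$, and a local
$A_1$-homomorphism $A_2\to W$ inducing the identity of $k_W$.

For $i=1,2$ let $B_i$ be the localization of $B\otimes_AA_i$ at the kernel of its map to
$\Omega$. Then $B_1$ is noetherian, and its closed fiber over $A_1$ is $F$. The ring $B_2$ is
a local ind-\'etale $B_1$-algebra. By (A2), $A_2$ and $B_2$ are noetherian, and
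$F_2=B_2/m_{A_2}B_2$ is flat over $F$ with maximal ideal $m_FF_2$. So
$\lambda(F_2)\le\lambda(F)$ by Remark \ref{lambda}.

Now apply Proposition \ref{rational} to $A_2\to B_2$. The field $k_{B_2}$ is the subfield of
$\Omega$ generated by $k_B$ and $k_W$. It suffices to take for $\Omega'$ a compositum of
$\Omega$ and $k_{W'}$ over $k_{B_2}$.
\end{proof}

\section{Extensions of finite degree in arbitrary rank.}
\label{anyrank}

A local homomorphism from a noetherian local ring to a rank one valuation ring is continuous,
since the valuation has a positive lower bound on the maximal ideal. We will use this without
further comment.
\medskip

\begin{proof}\textit{(of Theorem \ref{existence})} For the induction we allow $R\to V$ to be any
local homomorphism to a valuation ring of finite rank $r\ge1$. The ideals $P_\ell$ are now the
inverse images of the $\m_\ell$, and we assume the condition of Definition \ref{fininsep}. We
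will construct an extension $V'$ of $V$ and a local $R$-homomorphism $\psi:\hat R\to V'$ such
that $d(V'/V)$ is finite and at most the right hand side of (\ref{eq:bound}). The Theorem then
follows by taking $H=\ker\psi$ and restricting the valuation of $V'$ to $\kappa(H)$.

We use induction on $s$. Put $W=V_{\m_1}$ and $\bar V=V/\m_1$, so that $V$ is the inverse image
in $W$ of $\bar V\subset k_W$.

If $s=0$, then $R\to W$ is local and extends by continuity to $\psi:\hat R\to\hat W$. Let $V'$ be
the inverse image of $\bar V$ in $\hat W$. We have $d(V'/V)=1$. The image of $\hat R$ in $k_W$ is
$k$, which lies in $\bar V$. So $\psi$ is a local homomorphism to $V'$.

Let $s\ge1$; then $r\ge2$. The induction hypothesis, applied to $R\to\bar V$, gives an extension
$\bar V'$ of $\bar V$ of finite degree and a local $R$-homomorphism $\bar\psi:\hat R\to\bar V'$,
with
$$
d(\bar V'/\bar V)\le\prod_{\ell=2}^s\lambda\left(\hat R\otimes_Rk_\ell\right).
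$$
Put $Q=\ker\bar\psi$ and $\Omega=\Frac\bar V'$. Then $Q$ lies over $P_1$, and $\Omega$ contains
both $\kappa(Q)$ and $k_W$. Apply Proposition \ref{lifting} to the flat homomorphism
$R_{P_1}\to\hat R_Q$. We obtain $\psi:\hat R_Q\to W'$ and an embedding $k_{W'}\subset\Omega'$,
under which the residue of $\psi(g)$ is $\bar\psi(g)$ for all $g\in\hat R$. The ring $F$ of that
Proposition is a local ring of $\hat R\otimes_Rk_1$.

Extend $\bar V'$ to a valuation ring $\bar V''$ of $\Omega'$. By the fundamental inequality,
$d(\bar V''/\bar V')\le[\Omega':\Omega]$. Let $V'$ be the inverse image of $\bar V''\cap k_{W'}$
in $W'$. It is a valuation ring extending $V$, and $\psi$ restricts to a local homomorphism
$\hat R\to V'$. The exact sequences relating the value group of a composite valuation to those of
its components give
$$
d(V'/V)=[\Gamma_{W'}:\Gamma_W]\;d\left((\bar V''\cap k_{W'})/\bar V\right).
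$$
Consequently
\begin{equation}
d(V'/V)\le[\Gamma_{W'}:\Gamma_W]\,[\Omega':\Omega]\;d(\bar V'/\bar V)
\le\lambda(F)\,d(\bar V'/\bar V).\label{eq:step}
\end{equation}
Since $\lambda(F)$ is finite, this completes the induction.

In characteristic zero, $\hat R\otimes_R\kappa(P_\ell)\to\hat R\otimes_Rk_\ell$ is flat with
regular fibers. The last statement of the Theorem therefore follows from Remark \ref{lambda}.
\end{proof}

\section{The Main Theorem: a valuative criterion for excellence.}
\label{main}

We first observe that every non-maximal prime of $\hat R$ is the implicit ideal of a discrete
valuation.

\begin{lemma}\label{arc} Let $Q$ be a non-maximal prime of $\hat R$ and $P=Q\cap R$. There is a
discrete valuation ring $O$ of $\kappa(P)$, dominating $R/P$, such that the continuous extension
$\theta:\hat R\to\hat O$ of $R\to O$ has kernel $Q$.

If $U$ is a rank one extension of $O$, every local $R$-homomorphism $\hat R\to U$ coincides with
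$\theta$ as a map to $\hat U$.
\end{lemma}

\begin{proof} The noetherian local domain $\hat R/Q$ is not a field, so it is dominated by a
discrete valuation ring $O'$ (\cite{Mat}, \S11). Put $O=O'\cap\kappa(P)$. We have $P\ne m$, since
$m\hat R$ is maximal. Thus $O$ is a discrete valuation ring.

The second statement holds because both maps are continuous and agree on $R$. Applied to $U=O'$,
it shows that $\ker\theta=Q$.
\end{proof}

Now assume that $R$ is regular and that $P\ne(0)$. Let $z_1,\dots,z_h$ be a regular system of
parameters of $R_P$, and let $\nu_1$ be the $PR_P$-adic order. The residue field of $\nu_1$ is the
purely transcendental extension $\kappa(P)(\zeta_2,\dots,\zeta_h)$, where $\zeta_i$ is the class
of $z_i/z_1$. Let $\nu_2$ be the Gauss extension of the valuation of $O$ to this field. Thus the
$\zeta_i$ have value zero, and their residues are algebraically independent over $k_O$. Put
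$$
\nu_Q=\nu_1\circ\nu_2.
$$
This valuation is centered in $R$ and has value group $\Z^2_{lex}$. We have $P_1=P$ and $P_2=m$,
and $\nu_Q$ is of finite inseparability.

\begin{proposition}\label{lowerbound} Let $F=\hat R_Q/P\hat R_Q$.

(1) If $\nu_Q$ has an extension to $\hat R$ with the same value group, then $F$ is regular.

(2) Assume that $\he P=1$. As $\hat\nu$ runs over the extensions of $\nu_Q$ to $\hat R$, the least
value of $[\hat\Gamma:\Gamma]$ and the least value of $d(\hat\nu/\nu_Q)$ are both equal to the
multiplicity of $F$.
\end{proposition}

\begin{proof} Let $\hat\nu$ be an extension with $[\hat\Gamma:\Gamma]<\infty$. It has rank two, so
$\hat\nu=\hat\nu_1\circ\hat\nu_2$, where $\hat\nu_i$ has rank one and extends $\nu_i$. The value
group of $\hat\nu_1$ is $\frac1n\Z$ for some $n\le[\hat\Gamma:\Gamma]$. Let $U$ be the valuation
ring of $\hat\nu_2$. By Lemma \ref{arc}, the natural map $\hat R\to U$ coincides with $\theta$. In
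particular, the center of $\hat\nu_1$ in $\hat R$ is $Q$, and
\begin{equation}
\hat\nu_1(g)\ge\frac jn\qquad\text{for all }g\in Q^j\hat R_Q.\label{eq:order}
\end{equation}

(1) Here $n=1$. The ring $\hat R_Q$ is regular, so it is enough to show that $z_1,\dots,z_h$ are
linearly independent modulo $Q^2\hat R_Q$. Suppose that $\sum c_iz_i\in Q^2\hat R_Q$, where the
$c_i\in\hat R$ are not all in $Q$. By (\ref{eq:order}) we have
$\hat\nu_1\left(\sum c_iz_i/z_1\right)>0$. Taking residues,
$$
\theta(c_1)+\theta(c_2)\zeta_2+\dots+\theta(c_h)\zeta_h=0\qquad\text{in }\hat U.
$$
The $\theta(c_i)\in\hat O$ are not all zero. Divide them by a power of a uniformizer of $O$ so that
they stay in $\hat O$ and one of them becomes a unit. Reducing to $k_U$, we get a non-trivial linear
relation over $k_O$ between $1$ and the residues of $\zeta_2,\dots,\zeta_h$. This contradicts the
definition of $\nu_2$.

(2) The multiplicity $e$ of $F=\hat R_Q/(z_1)$ is the order of $z_1$ in $\hat R_Q$. By
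(\ref{eq:order}), $1=\hat\nu_1(z_1)\ge e/n$. Hence
$d(\hat\nu/\nu_Q)\ge[\hat\Gamma:\Gamma]\ge e$; this is trivially true also for extensions of
infinite index.

Conversely, apply the construction of \S\ref{anyrank} with $k_1=\kappa(P)$. There
$\bar\psi=\theta$, so the local ring occurring in (\ref{eq:step}) is our $F$. It is a hypersurface
with infinite residue field, so $\lambda(F)=e$. We obtain an extension of degree at most $e$.
\end{proof}

Theorem \ref{criterion} is the case $I=(0)$ of the following result.

\begin{theorem}\label{criterion2} Let $R$ be a regular local ring and $I$ a proper ideal of $R$.
Consider, for all $n\ge0$, the valuations of finite inseparability centered in $R_n$ for which
$I\subset P_1$. The following conditions are equivalent:

(1) $R/I$ is excellent.

(2) Each of these valuations has an extension of degree one to $\hat R_n$.

(3) Each of these valuations whose value group is $\Z^2_{lex}$ has an extension to $\hat R_n$ with
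the same value group.

If $k$ has characteristic zero it is enough to take $n=0$.
\end{theorem}

\begin{proof} (1)$\Rightarrow$(2). For $\ell\ge1$ the prime $P_\ell$ contains $I$. So the formal
fiber of $R_n$ over $P_\ell$ is a formal fiber of the excellent ring $R_n/IR_n$. By (A1), the ring
$\hat R_n\otimes_{R_n}k_\ell$ is regular, and the bound (\ref{eq:bound}) equals $1$.

(2)$\Rightarrow$(3) is obvious.

(3)$\Rightarrow$(1). We first show that the formal fiber of $R_n$ over any prime $P\supset I$ is
regular. If $P$ is maximal, the fiber is a field. If $P=(0)$, it is a localization of the regular
ring $\hat R_n$. In the remaining case, apply (3) and Proposition \ref{lowerbound} (1) to $\nu_Q$,
for each prime $Q$ of $\hat R_n$ lying over $P$.

If $k$ has characteristic zero, regular fibers are geometrically regular. The case $n=0$ then
proves (1), by (A1).

In general, let $P\supset I$ be a non-maximal prime of $R$ and let $L$ be a finite purely
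inseparable extension of $\kappa(P)$. We must show that $\hat R\otimes_RL$ is regular. Since
$P\ne m$, we can choose generators $x_1,\dots,x_n$ of $L$ over $\kappa(P)$ such that a power of each
lies in $m/P$. The ring $D=(R/P)[x_1,\dots,x_n]$ is finite over $R$, and it is local with maximal
ideal $(m,x_1,\dots,x_n)$. Hence $D=R_n/P'$ for a prime $P'\supset I$ with $\kappa(P')=L$, and
$\hat D=\hat R\otimes_RD$. Therefore
$$
\hat R\otimes_RL=\hat D\otimes_DL=\hat R_n\otimes_{R_n}\kappa(P'),
$$
which is regular by the first step. We conclude by (A1).
\end{proof}

The next example shows that every integer occurs in Proposition \ref{lowerbound} (2). For $e=2$ the
ring is due to Nagata (\cite{Nag}, Appendix A1, Example 7).

\begin{example}\label{nagata} {\rm Let $k$ be a field, $e\ge1$, and let $\sigma\in xk[[x]]$ be
transcendental over $k(x)$. In $k[[x,y]]$ write
$$
f=(y-\sigma)^e=\sum_{i\ge0}a_i(y)x^i,\qquad f_j=\sum_{i>j}a_i(y)x^{i-j},
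$$
with $a_i\in k[y]$. Then $f=a_0+f_0$ and $f_j=x(a_{j+1}+f_{j+1})$. The elements $x,y,f$ are
algebraically independent over $k$. Put
$$
R=\bigcup_jk[x,y,f_j]_{(x,y,f_j)}\subset k[[x,y]].
$$
We have $R/xR=k[y]_{(y)}$ and $\bigcap_jx^jR=(0)$, and $R[1/x]$ is a localization of $k[x,y,f]$.

Let $\mathfrak p$ be a non-zero prime of $R$ not containing $x$. Suppose that $\kappa(\mathfrak p)$
has transcendence degree at most one over $k$. Then it is algebraic over $k(x)$, and $R/\mathfrak p$
is dominated by a discrete valuation ring. In the completion of the latter we have
$f\equiv\sum_{i\le j}a_i(y)x^i$ modulo $x^j$ for all $j$. So $f=(y-\sigma)^e$ there, and $\sigma$ is
algebraic over $k(x)$, a contradiction.

Thus $\mathfrak pR[1/x]$ has height one and is principal. Choose a generator in $R\setminus xR$;
since $xR$ is prime, it generates $\mathfrak p$. The other non-zero primes are $xR$ and $(x,y)R$. By
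Cohen's theorem $R$ is noetherian. It is therefore regular of dimension two, with
$\hat R=k[[x,y]]$.

The ideal $P=fR$ is prime. The formal fiber over it has the single point $Q=(y-\sigma)$, and has
length $e$. By Proposition \ref{lowerbound}, every extension of $\nu_Q$ satisfies
$[\hat\Gamma:\Gamma]\ge e$, and the bound (\ref{eq:bound}) is attained.}
\end{example}

\section{Uniqueness of the extension.}
\label{uniqueness}

In this section $R$ is excellent and $\nu$ is arbitrary. We have $V=\varinjlim R'$, where $R'$ runs
over $\T$. The local ring
$$
S=\varinjlim\hat R'
$$
is faithfully flat over $V$, and its maximal ideal is $\m_rS$. For $R'\subset R''$ in $\T$, the ring
$\hat R''$ is the completion of the noetherian ring $\hat R'\otimes_{R'}R''$ at a maximal ideal.
Hence
\begin{equation}
\hat R'\otimes_{R'}V\to S\quad\text{is flat.}\label{eq:flat}
\end{equation}

Fix $\ell$. The normalization of $R'/P'_\ell$ is finite and is contained in $V/\m_\ell$. Lifting its
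generators to $V$, we see that $R'/P'_\ell$ is normal for a cofinal set of $R'$. For those $R'$, the
ring $\hat R'/P'_\ell\hat R'$ is a normal domain by (A1). Thus $S/\m_\ell S$ is a normal domain. In
particular, so is $S$.

Put
$$
\HH_{2\ell}=\m_\ell S\quad(0\le\ell\le r),\qquad
\HH_{2\ell+1}=\bigcap_{z\in V\setminus\m_\ell}zS\quad(0\le\ell\le r-1),
$$
and let $H'_i$ be the inverse image of $\HH_i$ in $\hat R'$. By faithful flatness,
$\HH_{2\ell}\subset\HH_{2\ell+1}$ both lie over $\m_\ell$.

For odd $i$ this is the definition of the implicit ideals given in \cite{HOST}, and they are prime by
the main theorem of that paper (\cite{HOST}, \S8). By (\ref{eq:flat}) and going down, $H'_{2\ell}$ is
a minimal prime of $P'_\ell\hat R'$. It is the only one contained in $H'_{2\ell+1}$, since the formal
fibers are regular. So it too agrees with the ideal defined in \cite{HOST}. Note that
$\varinjlim\hat R'/H'_0=S$.

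\begin{lemma}\label{factorization} Let $0\le\ell\le r-1$ and $g\in S\setminus\HH_{2\ell+1}$. Then
$g=zh$ with $z\in V\setminus\m_\ell$ and $h\in S\setminus\HH_{2\ell+2}$.
\end{lemma}

\begin{proof} Represent $g$ by an element of some $\hat R'$. Let $A$ be the henselization of $R'$, so
that $\hat A=\hat R'$. Let $\tilde V$ be the henselization of $V$; it is the limit of the
henselizations of the rings of $\T$, and $S$ is faithfully flat over it. The ring
$\hat A\otimes_A\tilde V$ is ind-\'etale over $\hat R'\otimes_{R'}V$. So (\ref{eq:flat}) and (A2) show
that $\hat A\otimes_A\tilde V\to S$ is flat.

By (A3), the localization of $\tilde V/\m_\ell\tilde V$ at $\m_{\ell+1}\tilde V$ is a rank one
valuation ring. Let $w$ be its valuation and $\kappa$ its residue field. By (A4), the ring
$\hat A\otimes_A\kappa$ is a domain. The map
\begin{equation}
\hat A\otimes_A\kappa\to S\otimes_{\tilde V}\kappa\label{eq:injective}
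\end{equation}
is flat and its target is non-zero, so it is injective.

Let $\P_\gamma$ and $\P^+_\gamma$ be the ideals of $A$ defined by $w\ge\gamma$ and $w>\gamma$. By
hypothesis, $g\notin z_0S$ for some $z_0\in V\setminus\m_\ell$. Hence $g\notin\P_\gamma\hat A$ for
$\gamma>w(z_0)$. Since $A$ is noetherian and $w$ has rank one, the set $w(A)$ meets each bounded
interval in a finite set. So there is a finite $\gamma\in w(A)$ such that
$g\in\P_\gamma\hat A\setminus\P^+_\gamma\hat A$.

Write $g=\sum a_ib_i$ with $a_i\in\P_\gamma$ and $b_i\in\hat A$. Choose a generator $z\in V$ of the
finitely generated ideal $\P_\gamma\tilde V$. Then $w(z)=\gamma$, so $z\notin\m_\ell$. We have $g=zh$,
where $h=\sum(a_i/z)b_i\in S$.

Division by $z$ defines an injective $A$-linear map $\P_\gamma/\P^+_\gamma\to\kappa$. It remains
injective after tensoring with $\hat A$. Thus $\sum b_i\otimes(a_i/z)$ is non-zero in
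$\hat A\otimes_A\kappa$. By the injectivity of (\ref{eq:injective}), $h\notin\m_{\ell+1}S$.
\end{proof}

\begin{proof}\textit{(of Theorem \ref{unique})} A valuation ring of $\Frac S$ which dominates $S$
dominates $V$, and so extends $\nu$. The extensions in (1) are therefore exactly these valuation
rings. Since $S$ is a normal local domain, it is their intersection (\cite{Bou}, \S1, no.~3). A local
ring which is a finite intersection of valuation rings of a field is itself a valuation ring
(\cite{Mat}, Theorem 12.2). This proves the equivalence of (1) and (2), and also the last statement.

(2)$\Rightarrow$(3). By (\ref{eq:flat}), the map $\hat R'_{H'_1}\to S_{\HH_1}$ is faithfully flat. Its
target is a valuation ring, so the ideals of the noetherian ring $\hat R'_{H'_1}$ are totally ordered.
Hence $\he H'_1\le1$.

Let $1\le\ell\le r-1$, and suppose that $g\in\HH_{2\ell+1}\setminus\HH_{2\ell}$. Take a non-zero
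$z\in\m_\ell$. Since $z$ does not divide $g$ in $S$, we have $z\in gS$. Choose $R'$ so large that
$z\in R'$, $g$ comes from $\hat R'$, and $z\in g\hat R'$. Put $A=R'_{P'_\ell}$ and
$B=\hat R'_{H'_{2\ell+1}}$. The closed fiber of $A\to B$ is a regular local ring in which $g$ is neither
zero nor a unit. Hence $B/gB$ is non-zero and flat over $A$ (\cite{Mat}, Corollary to Theorem 22.5).
This is impossible, because $A$ is a domain and $z$ annihilates $B/gB$.

(3)$\Rightarrow$(2). Let $g\in S\setminus\HH_1$. Apply Lemma \ref{factorization} successively for
$\ell=0,\dots,r-1$, using $\HH_{2\ell}=\HH_{2\ell+1}$ for $1\le\ell\le r-1$. We find that $g$ is the
product of a non-zero element of $V$ and a unit of $S$. It follows that an element outside $\HH_1$ is
comparable for divisibility with every element of $S$: it is comparable with the other elements
outside $\HH_1$, and it divides all the elements of $\HH_1$.

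Now let $g,g'\in S$ be arbitrary, both coming from $\hat R'$. The ring $\hat R'_{H'_1}$ is regular of
dimension at most one. After exchanging $g$ and $g'$ if necessary, we can write $ug'=tg$ with
$u,t\in S$ and $u\notin\HH_1$. By the above, one of $u,t$ divides the other. Since $S$ is a domain and
$u\ne0$, one of $g,g'$ divides the other. Thus $S$ is a valuation ring.
\end{proof}

\appendix
\section{Formal fibers and ind-\'etale algebras.}

We collect here the standard results used above.
\medskip

(A1) The formal fibers of a noetherian local ring $R$ are the rings $\hat R\otimes_R\kappa(P)$. Such a
fiber is \textit{geometrically regular} if $\hat R\otimes_RL$ is regular for every finite purely
inseparable extension $L$ of $\kappa(P)$. The same then holds for every finitely generated extension
$L$. An excellent local ring has geometrically regular formal fibers, and the converse holds for
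quotients of regular local rings. Algebras essentially of finite type over an excellent ring are
excellent. An excellent domain has finite normalization, and the completion of an excellent normal
local domain is a normal domain. See \cite{Mat}, \S32, and \cite{EGA}, \S\S6.7 and 7.8.
\medskip

(A2) An algebra is \textit{ind-\'etale} if it is a filtered direct limit of \'etale algebras. A module
over an ind-\'etale $A$-algebra $A'$ which is flat over $A$ is flat over $A'$.

Let $A$ be noetherian and local. If $A\to A'$ is local and ind-\'etale, then $A'$ is noetherian and flat
over $A$, and $m_{A'}=m_AA'$. Every separable algebraic extension of $k_A$ is the residue field of such
an $A'$. If $A\to W$ is a local homomorphism to a henselian local ring, every $k_A$-embedding
$k_{A'}\to k_W$ lifts to a local $A$-homomorphism $A'\to W$. See \cite{EGA}, \S\S18.6 and 18.8.
\medskip

(A3) The henselization of a valuation ring is a valuation ring with the same value group and the same
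residue field; see for instance \cite{FT}.
\medskip

(A4) The formal fibers of the henselization of an excellent local ring are geometrically integral
(\cite{EGA}, \S18.9).

\end{document}
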